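\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[A short construction of clustered vortex helices]{A short construction of clustered vortex helices with compactly supported cross-sections in the 3D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

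\begin{abstract}
We study helical solutions without swirl of the incompressible Euler equations in $\R^3$. Averkiou, Musso and Yu recently used a gluing scheme to produce rotating clusters of helical vortex tubes which have compactly supported cross-sections and collapse onto a single helix. We give a short and self-contained proof of their theorem. The nonlinear problem is posed only on the vortex cores, and is solved by the inverse function theorem and one application of Schauder's fixed point theorem. The argument needs no reflection symmetry, and it also yields solutions of class $C^\infty$.
\end{abstract}

\maketitle

\section{Introduction}

The velocity $\mathbf u$ and the vorticity $\vec\omega$ of an ideal incompressible fluid filling $\R^3$ obey the Euler equations
\begin{equation}\label{euler}
\partial_t\vec\omega+(\mathbf u\cdot\nabla)\vec\omega=(\vec\omega\cdot\nabla)\mathbf u,\qquad
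\nabla\times\mathbf u=\vec\omega,\qquad \nabla\cdot\mathbf u=0 .
\end{equation}
The last two relations amount to $\mathbf u=\nabla\times\vec\psi$ and $-\Delta\vec\psi=\vec\omega$ for a divergence-free potential $\vec\psi$. Flows whose vorticity is concentrated in a tube of small radius $\ve$ have been studied since Helmholtz \cite{Helmholtz}. According to the formal computation of Da Rios \cite{DaRios}, the axis of such a tube moves along its binormal, with speed proportional to its curvature and to
\[\ell:=|\log\ve|.\]
The \emph{vortex filament conjecture} asks for a justification of this law; see \cite{JerrardSeis} for a conditional result.

Thin vortex rings obeying the law were found by Fraenkel \cite{Fraenkel}, and vortex helices by D\'avila, del Pino, Musso and Wei \cite{DDMW}. Helices with compactly supported cross-sections were obtained in infinite pipes by Cao and Wan \cite{CaoWan1}, and in the whole space in \cite{AM}. When several filaments lie at distances of order $\ell^{-1}$, their interaction is as strong as their self-induction. Clusters in this regime were constructed by Ao, Liu and Wei \cite{ALW} for rings, by Guerra and Musso \cite{GM} for helices with rapidly decaying vorticity, and by Cao and Wan \cite{CaoWan2} for helices in a pipe. Averkiou, Musso and Yu \cite{AMY} then obtained clusters of helices in $\R^3$ with compactly supported cross-sections. The purpose of this paper is to give a simpler proof of their result.

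\subsection{The main result}
Fix $h>0$, $r_0>0$ and $N\ge1$, and let $R_\theta$ be the counterclockwise rotation of $\R^2$ by the angle $\theta$. To a point $P\in\R^2$ we attach the rotating helix
\[
\mathcal G[P](\tau)=\big\{\big(R_{\frac{x_3}{h}-\alpha\tau}P,\,x_3\big):x_3\in\R\big\},\qquad \tau=\ell t,
\]
with $\alpha$ given in \eqref{alpha} below. For such a helix $\mathcal G$, we write $\delta_{\mathcal G}$ for the arclength measure and $\mathbf T_{\mathcal G}$ for the unit tangent pointing towards increasing $x_3$.

For $\gamma>1$ we put $f(s)=\max(s,0)^\gamma$, and let $\nu$ be the positive radial solution of $\Delta\nu+\nu^\gamma=0$ in $B_1(0)\subset\R^2$ that vanishes on the boundary. Set $m=-\nu'(1)>0$, and extend $\nu$ by $-m\log|y|$ for $|y|>1$. This gives a radial function $\Gamma$ with
\begin{equation}\label{Gamma}
-\Delta\Gamma=f(\Gamma)\ \text{ in }\R^2,\qquad \{\Gamma>0\}=B_1(0),\qquad \int_{\R^2}f(\Gamma)=2\pi m .
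\end{equation}
We also use the constants
\[
a_0=\frac{h}{\sqrt{h^2+r_0^2}},\qquad c_1=\frac{hr_0}{2(h^2+r_0^2)^{3/2}},\qquad c_*=2\pi m a_0 .
\]

Let $\kappa_1,\dots,\kappa_N$ be nonzero real numbers with $\sum_i\kappa_i>0$. For a configuration $p=(p_1,\dots,p_N)$ of distinct points of $\R^2$, define
\[
\mathbf F_i(p)=\sum_{j\ne i}\kappa_j\frac{p_i-p_j}{|p_i-p_j|^2},\qquad\text{so that}\qquad \sum_{i=1}^N\kappa_i\mathbf F_i(p)=0 .
\]
The shape of the cluster is described by a solution $\widetilde P^b$ of the \emph{balancing conditions}
\begin{equation}\label{balance}
\mathbf F_i(\widetilde P^b)=\Big(c_1\kappa_i-\frac{\alpha a_0r_0}{m}\Big)\vec e_1,\qquad \vec e_1=(1,0),\qquad i=1,\dots,N,
\end{equation}
which force
\begin{equation}\label{alpha}
\alpha=\frac{m}{2(h^2+r_0^2)}\,\frac{\sum_i\kappa_i^2}{\sum_i\kappa_i}>0 .
\end{equation}
We call $\widetilde P^b$ \emph{nondegenerate} if the kernel of the differential $\dd\mathbf F(\widetilde P^b)$ consists only of the common translations $(c,\dots,c)$, $c\in\R^2$. Finally, we set $P_i^b=\operatorname{diag}(a_0,1)\widetilde P_i^b$.

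\begin{theorem}\label{main}
Let $\widetilde P^b$ be a nondegenerate solution of \eqref{balance}. For every sufficiently small $\ve>0$ there are points
\begin{equation}\label{points}
P_i=(r_0,0)+\frac{P_i^b+q_i}{\ell},\qquad |q_i|\le C\,\frac{\log\ell}{\ell},\qquad i=1,\dots,N,
\end{equation}
and a classical solution $\vec\omega_\ve$ of \eqref{euler} in $\R^3\times\R$, with bounded velocity, that has the following properties.
\begin{enumerate}
\item[(a)] For all $(x_3,\tau)\in\R^2$,
\[
\supp\vec\omega_\ve(\cdot,x_3,\tau/\ell)\subset\bigcup_{i=1}^NB_{2\ve}\big(R_{\frac{x_3}{h}-\alpha\tau}P_i\big).
\]
For each fixed $\zeta\in(0,1)$ and small $\ve$, the larger balls with the same centres and radius $\ve^{1-\zeta}$ are pairwise disjoint.
\item[(b)] For each fixed $\zeta\in(0,1)$ and small $\ve$,
\[
\int_{B_{\ve^{1-\zeta}}(P_i)}\omega_{\ve,3}(x',0,0)\,\dd x'=c_*\kappa_i+\cO\Big(\frac{\log\ell}{\ell}\Big),\qquad i=1,\dots,N.
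\]
\item[(c)] Let $\tau\in\R$, $\mathcal G_i^\ve=\mathcal G[P_i](\tau)$ and $\mathcal G_0=\mathcal G[(r_0,0)](\tau)$. As $\ve\to0$, in the sense of measures,
\[
\vec\omega_\ve(\cdot,\tau/\ell)-c_*\sum_{i=1}^N\kappa_i\,\delta_{\mathcal G_i^\ve}\mathbf T_{\mathcal G_i^\ve}\rightharpoonup0,
\qquad
\vec\omega_\ve(\cdot,\tau/\ell)\rightharpoonup c_*\Big(\sum_{i=1}^N\kappa_i\Big)\delta_{\mathcal G_0}\mathbf T_{\mathcal G_0}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{compare}
Theorem \ref{main} contains \cite[Theorem 1]{AMY}. That theorem takes $\gamma>3$ and allows a common radial shift $\tilde r_*$ in \eqref{points}, which here is zero. Its hypotheses are stated in a symmetric class, and they imply ours, as we now check.

Identify $\R^2$ with $\C$. It is assumed in \cite{AMY} that $\widetilde P^b_{i^*}=\overline{\widetilde P^b_i}$ and $\kappa_{i^*}=\kappa_i$ for an involution $i\mapsto i^*$ of the indices. It is also assumed that the only elements of $\ker\dd\mathbf F(\widetilde P^b)$ fixed by the antilinear involution $(S\dot p)_i=\overline{\dot p_{i^*}}$ are the real common translations. The kernel is invariant under $S$, and it is a complex subspace, because $\overline{\mathbf F_i(p)}=\sum_{j\ne i}\kappa_j/(p_i-p_j)$ is holomorphic. If $\dot p$ belongs to it, then $\frac12(\dot p+S\dot p)$ and $\frac1{2\mathrm i}(\dot p-S\dot p)$ belong to it and are fixed by $S$. Both are therefore common translations, and so is $\dot p$.
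\end{remark}

\subsection{Reduction under helical symmetry without swirl}
We recall the classical reduction to a planar problem \cite{Dutrifoy,ET,DDMW}. In polar coordinates $(r,\theta)$ on $\R^2$, let
\[
L=\nabla\cdot(K\nabla\,\cdot\,)=\frac1r\,\partial_r\big(ra^2\partial_r\big)+\frac1{r^2}\,\partial_\theta^2,\qquad
K(x)=\mathrm{Id}-\frac{x\otimes x}{h^2+r^2},\qquad a=\frac h{\sqrt{h^2+r^2}} .
\]
Suppose that $\Psi\in C^3(\R^2)$ and $W$ satisfy, with $\nabla^\perp=(\partial_2,-\partial_1)$,
\begin{equation}\label{planar}
-L\Psi=W,\qquad \nabla^\perp\Big(\Psi-\frac\alpha2\,\ell r^2\Big)\cdot\nabla W=0\qquad\text{in }\R^2 .
\end{equation}
For $x=(x',x_3)\in\R^3$, let $\psi(x,t)$ and $w(x,t)$ be the values of $\Psi$ and $W$ at the point $R_{\alpha\ell t-x_3/h}\,x'$. Then
\begin{equation}\label{lift}
\mathbf u=\frac{h}{|\vec\xi\,|^2}\,\nabla\psi\times\vec\xi,\qquad \vec\omega=\frac wh\,\vec\xi,\qquad\text{where }\ \vec\xi=(-x_2,x_1,h),
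\end{equation}
is a classical solution of \eqref{euler}. Indeed, the cylindrical components of $\mathbf u$ are $(\psi_\theta/r,\,-a^2\psi_r,\,ra^2\psi_r/h)$. Using $\partial_3=-h^{-1}\partial_\theta$ and $\partial_t=\alpha\ell\,\partial_\theta$ on $\psi$ and $w$, we find
\[
\nabla\cdot\mathbf u=0,\qquad \nabla\times\mathbf u=-\frac{L\psi}{h}\,\vec\xi=\vec\omega,\qquad
\partial_tw+\mathbf u\cdot\nabla w=\frac{\psi_\theta w_r-(\psi_r-\alpha\ell r)w_\theta}{r}=0 .
\]
Helical symmetry gives $(\vec\xi\cdot\nabla)\mathbf u=(\mathbf u\cdot\nabla)\vec\xi$, and \eqref{euler} follows. We also note that $|\mathbf u(x,t)|^2$ is the value of $K\nabla\Psi\cdot\nabla\Psi$ at $R_{\alpha\ell t-x_3/h}\,x'$.

\begin{remark}\label{method}
The proof in \cite{AMY} builds a corrected approximate solution and perturbs it by an Inner--Outer scheme. This requires weighted linear estimates on large balls, and implicit scaling parameters that compensate for a logarithmically growing radial mode. Here the unknown is the vorticity, so that each core is described on one fixed disc and there is nothing to match. We let the equation for a core hold up to an affine function. This makes the linearisation invertible, and the radial mode never appears. An exact identity then shows that the affine function is constant as soon as the external field exerts no net force on the core. A rough pointwise estimate of that field completes the proof.

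Several ingredients have precedents. The isothermal coordinates and the weight $(\det K)^{-1/4}$ of Section \ref{sec:stream} are those used by Donati, Lacave and Miot \cite{DLM} to decompose the Green's function of $L$ in a bounded domain; see also \cite{CaoWan2}. Perturbing a radial vortex on a rescaled core goes back to Fraenkel \cite{Fraenkel}, and was developed for planar flows in \cite{HM,LWZ,HW}. Lemma \ref{linear} is a variant of the nondegeneracy result of Dancer and Yan \cite{DY}. Schauder's theorem is applied to a different desingularisation problem in \cite{RS}, and the removal of an auxiliary multiplier by a symmetry is a standard device. None of these results is quoted in the proof. Apart from basic functional analysis, we rely only on interior elliptic estimates and Schauder's fixed point theorem, as found in \cite{GT}.
\end{remark}

\subsection{Plan of the paper}
Section \ref{sec:stream} inverts $L$ in the whole plane and compares the inverse with the Newtonian potential. Section \ref{sec:core} constructs one vortex core in a weak external field. In Section \ref{sec:ansatz} we assemble $N$ cores and estimate the field acting on each of them. Section \ref{sec:fixed} contains the fixed point argument and the proof of Theorem \ref{main}. A linear lemma is proved in the Appendix.

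Throughout, $C$ and the constants in $\cO(\cdot)$ depend only on $h$, $r_0$, $\gamma$, the $\kappa_i$ and $\widetilde P^b$. We write
\[
\cN[w](y)=-\frac1{2\pi}\int_{\R^2}\log|y-y'|\,w(y')\,\dd y'
\]
for the Newtonian potential. Densities defined on a subset of the plane are extended by zero.

\section{Local form of the stream function}\label{sec:stream}

We introduce the coordinates
\[
z=(z_1,z_2)=\Big(\int_{r_0}^r\frac{r_0\,\dd s}{s\,a(s)},\ r_0\theta\Big),\qquad r>0,\quad|\theta|<\pi,
\]
which range over the strip $|z_2|<\pi r_0$. Let $x=X(z)$ be the inverse map. We use the same letter for a function of $x$ and for its composition with $X$. Since $\partial_r=\frac{r_0}{ra}\,\partial_{z_1}$ and $\partial_\theta=r_0\,\partial_{z_2}$, we have
\[
\dd x=J\,\dd z,\qquad L=J^{-1}\nabla_z\cdot(a\nabla_z\,\cdot\,),\qquad\text{where }\ J=\frac{ar^2}{r_0^2}.
\]
Put $b=a^{-1/2}$ and $\sigma=bJ$. As $ab^2=1$, the first-order terms cancel in $L(b\phi)$, and we get
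\begin{equation}\label{liouville}
L(b\phi)=\sigma^{-1}\Delta_z\phi+(Lb)\,\phi .
\end{equation}
At $z=0$, that is, at $x=(r_0,0)$, the relevant values are
\begin{equation}\label{values}
DX=\operatorname{diag}(a_0,1),\qquad J=a_0,\qquad b\sigma=1,\qquad \nabla_zb=c_1b\,\vec e_1,\qquad \nabla_z\frac{r^2}2=a_0r_0\,\vec e_1 .
\end{equation}
All the vorticity will be placed in $D=\{|z|<r_0\}$.

\begin{prop}\label{green}
There is a linear map $\cT:C_c(D)\to W^{2,4}_{\rm loc}(\R^2)\subset C^1(\R^2)$ such that $\Psi=\cT W$ has the following properties.
\begin{enumerate}
\item[(i)] $-L\Psi=W$ in $\R^2$, and $K\nabla\Psi\cdot\nabla\Psi\in L^1(\R^2)+L^\infty(\R^2)$.
\item[(ii)] $\int_{\R^2}W\,\partial_\theta\Psi\,\dd x=0$.
\item[(iii)] In $D$, with the Newtonian potential taken in the variable $z$,
\[
\Psi=b\,\cN[\sigma W]+H,\qquad \|\nabla_zH\|_{L^\infty(D)}\le C\|W\|_{L^1}.
\]
\end{enumerate}
\end{prop}

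\begin{proof}
Let $\Omega=\{|x|<\varrho\}$ be a disc containing $X(\{|z|\le3r_0\})$, and denote averages over $\Omega$ by a bar. The functions $\varphi\in H^1_{\rm loc}(\R^2)$ with $\bar\varphi=0$ and $\int K\nabla\varphi\cdot\nabla\varphi<\infty$ form a Hilbert space $\mathcal H$ with product $\langle\psi,\varphi\rangle=\int K\nabla\psi\cdot\nabla\varphi$. By Poincar\'e's inequality, $\mathcal H$ embeds continuously in $H^1$ of every disc. Given $g\in L^4(\Omega)$, the Riesz theorem provides a unique $\psi_g\in\mathcal H$ with
\[
\langle\psi_g,\varphi\rangle=\int g\varphi\,\dd x\qquad\text{for all }\varphi\in\mathcal H .
\]
Testing with $\varphi-\bar\varphi$, where $\varphi\in C_c^\infty(\R^2)$, gives $-L\psi_g=g-\bar g\,\mathbf 1_\Omega$. The radial function
\[
\psi_0(r)=-\int_0^r\frac{\min(s,\varrho)^2}{2s\,a(s)^2}\,\dd s
\]
solves $-L\psi_0=\mathbf 1_\Omega$, and $K\nabla\psi_0\cdot\nabla\psi_0=(a\psi_0')^2$ is bounded. Hence $\cT g=\psi_g+\bar g\,\psi_0$ satisfies (i) with $W=g$. By interior $W^{2,4}$ estimates, $\cT g\in W^{2,4}_{\rm loc}(\R^2)$ and
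\begin{equation}\label{interior}
\|\cT g\|_{C^1(\Omega)}\le C\|g\|_{L^4(\Omega)} .
\end{equation}

Rotations act isometrically on $\mathcal H$. By the Cauchy--Schwarz inequality, the function
\[
s\mapsto\int W\,(\psi_W\circ R_s)\,\dd x=\langle\psi_W,\psi_W\circ R_s\rangle
\]
is maximal at $s=0$. Its derivative there is $\int W\partial_\theta\psi_W\,\dd x$. Since $\psi_0$ is radial, this proves (ii).

For (iii), let $\phi=\cN[\sigma W]$, and let $\chi$ be a smooth cutoff supported in $\{|z|<3r_0\}$ and equal to $1$ on $\{|z|\le2r_0\}$. By \eqref{liouville}, the function $\varphi=\chi b\phi$ satisfies
\[
-L\varphi=W-g,\qquad g=\chi(Lb)\phi+2K\nabla\chi\cdot\nabla(b\phi)+b\phi\,L\chi .
\]
The logarithm is locally in $L^4$, and $\nabla\chi$ is supported at a fixed distance from $D$. Therefore $\|g\|_{L^4}\le C\|W\|_{L^1}$. As $\varphi$ has compact support in $\Omega$, the function $L\varphi$ has zero mean, and the definition of $\cT$ gives $\cT(-L\varphi)=\varphi-\bar\varphi$. Thus $\cT W=\varphi+\cT g-\bar\varphi$, and (iii) follows from \eqref{interior} with $H=\cT g-\bar\varphi$.
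\end{proof}

\section{Construction of a vortex core in an external field}\label{sec:core}

Let $B=\{y\in\R^2:|y|\le2\}$. The operator $\cN$ is compact from $C(B)$ to $C^1(B)$. For $\phi\in C^1(B)$, we remove the affine part at the origin by setting
\[
\Pi\phi(y)=\phi(y)-\phi(0)-y\cdot\nabla\phi(0).
\]
The next lemma is the only fact about the linearised equation that we need. Its proof is given in the Appendix.

\begin{lemma}\label{linear}
The operator $\phi\mapsto\phi-\Pi\cN[f'(\Gamma)\phi]$ is an isomorphism of $C(B)$.
\end{lemma}

We think of a small function $E$ on $B$ as an external stream function. Part (ii) below says that a core is in equilibrium when $E$ exerts no net force on it.

\begin{prop}\label{core}
There are $\delta>0$ and a continuous map $E\mapsto U[E]$ from $\{E\in C(B):\|E\|_\infty\le\delta\}$ to $C(B)$ such that $U=U[E]$ has the following properties.
\begin{enumerate}
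\item[(i)] $\|U-\Gamma\|_\infty\le C\|E\|_\infty$, $\ U(0)>0$, and $U<0$ for $\frac32\le|y|\le2$.
\item[(ii)] If $E\in C^1(B)$ and $\int_Bf(U)\nabla E=0$, then $U-\cN[f(U)]-E$ is constant on $B$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $\mathcal A(U)=U-\Gamma(0)-\Pi\cN[f(U)]$ is of class $C^1$ from $C(B)$ to itself. The function $\Gamma-\cN[f(\Gamma)]$ is radial and harmonic, hence constant, so $\mathcal A(\Gamma)=0$. By Lemma \ref{linear} and the inverse function theorem, $\mathcal A$ has a $C^1$ local inverse $E\mapsto U[E]$ with $U[0]=\Gamma$. This gives (i) for small $\delta$.

The equation $\mathcal A(U)=E$ shows that
\[
U=\cN[f(U)]+E+c+\lambda\cdot y\qquad\text{for some }c\in\R,\ \lambda\in\R^2 .
\]
If $E\in C^1(B)$, then $U\in C^1(B)$. We take the gradient, multiply by $f(U)$ and integrate:
\[
\int_Bf(U)\nabla U=\int_Bf(U)\,\nabla\cN[f(U)]+\int_Bf(U)\nabla E+\lambda\int_Bf(U).
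\]
The left-hand side vanishes, because $f(U)\nabla U$ is the gradient of a function that is zero near $\partial B$. The first term on the right vanishes, because the kernel of $\nabla\cN$ is odd. Since $\int_Bf(U)>0$, the hypothesis in (ii) gives $\lambda=0$.
\end{proof}

\section{Multi-vortex ansatz and estimate of the external fields}\label{sec:ansatz}

For $\beta=(\beta_1,\beta_2)\in\R^2$, we replace the term $\frac\alpha2r^2$ in \eqref{planar} by
\[
Q_\beta=\frac{\beta_1}2\,r^2+\beta_2\,r_0\theta\qquad\text{in }D .
\]
The parameter $\beta_2$ will turn out to vanish, and $\beta_1$ will be brought back to $\alpha$ by a rescaling. By \eqref{values}, $\nabla_zQ_\beta(0)=(a_0r_0\beta_1,\beta_2)$. Define $\mathcal V=(\mathcal V_1,\dots,\mathcal V_N)$ by
\begin{equation}\label{defV}
\mathcal V_i(p,\beta)=mc_1\kappa_i\,\vec e_1-m\,\mathbf F_i(p)-(a_0r_0\beta_1,\beta_2).
\end{equation}
The balancing conditions \eqref{balance} state that $\mathcal V(\widetilde P^b,(\alpha,0))=0$. The next lemma allows us to use the value $v$ of $\mathcal V$ as a parameter.

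\begin{lemma}\label{param}
There are $\rho>0$ and a smooth map $v\mapsto(p(v),\beta(v))$, defined for $v\in(\R^2)^N$ with $|v|\le\rho$, such that $|p_i(v)-p_j(v)|\ge C^{-1}$ for $i\ne j$ and
\[
\mathcal V(p(v),\beta(v))=v,\qquad |p(v)-\widetilde P^b|+|\beta(v)-(\alpha,0)|\le C|v| .
\]
\end{lemma}

\begin{proof}
Restrict $\mathcal V$ to the $2N$-dimensional set where $\sum_ip_i=\sum_i\widetilde P^b_i$, and let $(\dot p,\dot\beta)$ be in the kernel of its differential at $(\widetilde P^b,(\alpha,0))$. Multiply the $i$-th equation by $\kappa_i$ and sum over $i$. Since $\sum_i\kappa_i\mathbf F_i\equiv0$ and $\sum_i\kappa_i\ne0$, we get $\dot\beta=0$. By nondegeneracy, $\dot p$ is then a common translation, and $\sum_i\dot p_i=0$ gives $\dot p=0$. The inverse function theorem applies.
\end{proof}

Our unknowns are $v$ and the external fields $E=(E_1,\dots,E_N)$ acting on the cores. They range over
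\[
\mathcal K=\Big\{(E,v)\in C(B)^N\times(\R^2)^N:\ E_i(0)=0,\ \ \operatorname{Lip}(E_i)\le\ell^{-1}\ \text{for all }i,\ \ |v|\le\rho\Big\}.
\]
This set is convex, and it is compact by the Arzel\`a--Ascoli theorem. From now on $\ve$ is small, and all estimates are uniform on $\mathcal K$.

Given $(E,v)\in\mathcal K$, we write $p=p(v)$ and $\beta=\beta(v)$, and set
\[
Z_i=\frac{p_i}{\ell},\qquad D_i=Z_i+\ve B,\qquad w_i=f(U[E_i]).
\]
The discs $D_i$ are disjoint and contained in $D$. By Proposition \ref{core}(i) and \eqref{Gamma}, the functions $w_i\ge0$ are continuous and supported in $\{|y|<\frac32\}$, with
\begin{equation}\label{mass}
\|w_i\|_\infty\le C,\qquad \int_Bw_i=2\pi m+\cO(\ell^{-1}).
\end{equation}
The trial vorticity, its stream function and the relative stream function are
\begin{equation}\label{ansatz}
W(z)=\sum_{i=1}^N\frac{\kappa_i}{\ve^2}\,w_i\Big(\frac{z-Z_i}{\ve}\Big),\qquad \Psi=\cT W,\qquad \Phi=\Psi-\ell\,Q_\beta .
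\end{equation}
In particular $\|W\|_{L^1}\le C$. Let $k_i=\kappa_i\,b(Z_i)\sigma(Z_i)=\kappa_i+\cO(\ell^{-1})$. The external field that actually acts on the $i$-th core is the function $\widetilde E_i\in C^1(B)$ determined by
\begin{equation}\label{Etilde}
\frac1{k_i}\,\Phi(Z_i+\ve y)=\cN[w_i](y)+\widetilde E_i(y)+\text{const},\qquad \widetilde E_i(0)=0 .
\end{equation}

\begin{prop}\label{estimate}
For all $(E,v)\in\mathcal K$, $y\in B$ and $i=1,\dots,N$,
\[
\frac{k_i}{\ve\ell}\,\nabla\widetilde E_i(y)=v_i+\cO\Big(\frac{\log\ell}{\ell}\Big).
\]
\end{prop}

\begin{proof}
Put $b_j(y)=b(Z_j+\ve y)$ and $\sigma_j(y)=\sigma(Z_j+\ve y)$. By \eqref{mass},
\[
m_j:=\frac1{2\pi}\int_B\sigma_jw_j=m\,\sigma(0)+\cO(\ell^{-1}).
\]
For $z=Z_i+\ve y\in D_i$, separating the $i$-th core from the others gives
\[
\cN[\sigma W](z)=\kappa_i\,\cN[\sigma_iw_i](y)+\kappa_i\ell\,m_i+S_i(z),
\]
where
\[
S_i(z)=-\sum_{j\ne i}\frac{\kappa_j}{2\pi}\int_B\log|z-Z_j-\ve y'|\,\sigma_j(y')\,w_j(y')\,\dd y' .
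\]
In these integrals $\ell(z-Z_j-\ve y')=p_i-p_j+\cO(\ve\ell)$. Hence, on $D_i$,
\begin{equation}\label{others}
S_i=\cO(\log\ell),\qquad \nabla_zS_i=-\ell\,m\,\sigma(0)\,\mathbf F_i(p)+\cO(1).
\end{equation}
Proposition \ref{green}(iii) and \eqref{Etilde} now yield
\begin{equation}\label{split}
k_i\widetilde E_i(y)=\kappa_i\Big\{\big(b_i-b_i(0)\big)\,\cN[\sigma_iw_i]+b_i(0)\,\cN\big[(\sigma_i-\sigma_i(0))w_i\big]\Big\}(y)+\Theta_i(Z_i+\ve y)+\text{const},
\end{equation}
with
\[
\Theta_i=\kappa_i\ell\,m_i\,b+bS_i-\ell\,Q_\beta+H .
\]
The functions $b_i-b_i(0)$ and $\sigma_i-\sigma_i(0)$ are $\cO(\ve)$ in $C^1(B)$, so the same is true of the term in braces. On $D_i$ we have $|z|=\cO(\ell^{-1})$ and $\nabla_zH=\cO(1)$. Therefore \eqref{values} and \eqref{others} give
\begin{align*}
\nabla_z\Theta_i&=\kappa_i\ell\,m_i\nabla_zb+b\,\nabla_zS_i-\ell\,\nabla_zQ_\beta+\cO(\log\ell)\\
&=\ell\,\Big(mc_1\kappa_i\,\vec e_1-m\,\mathbf F_i(p)-(a_0r_0\beta_1,\beta_2)\Big)+\cO(\log\ell)
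=\ell\,v_i+\cO(\log\ell),
\end{align*}
where the last step uses \eqref{defV} and Lemma \ref{param}. Differentiating \eqref{split} in $y$, we obtain $k_i\nabla\widetilde E_i=\ve\ell\,v_i+\cO(\ve\log\ell)$, as claimed.
\end{proof}

\section{Solution of the coupled problem and proof of the main result}\label{sec:fixed}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the fixed point.} On $\mathcal K$ consider the map $(E,v)\mapsto(\widetilde E,\tilde v)$, where $\widetilde E_i$ is given by \eqref{Etilde} and
\[
\tilde v_i=v_i-\frac{k_i}{\ve\ell}\,\frac{\int_Bw_i\nabla\widetilde E_i}{\int_Bw_i}.
\]
Since $w_i\ge0$, Proposition \ref{estimate} shows that, for small $\ve$,
\[
\operatorname{Lip}(\widetilde E_i)\le C\ve\ell\le\ell^{-1},\qquad |\tilde v|\le C\,\frac{\log\ell}{\ell}\le\rho .
\]
So $\mathcal K$ is mapped into itself. For fixed $\ve$ the map is continuous. Indeed, $Z_i$, $\beta$ and $w_i\in C(B)$ depend continuously on $(E,v)$, and hence so does $W$ in the uniform norm. By \eqref{interior}, the same holds for $\Phi\in C^1(\overline D)$, and thus for $\widetilde E_i\in C^1(B)$.

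By Schauder's theorem, a continuous self-map of a nonempty compact convex subset of a Banach space has a fixed point. At a fixed point $(E,v)\in\mathcal K$ we have
\begin{equation}\label{fixed}
E_i=\widetilde E_i\in C^1(B),\qquad \int_Bw_i\nabla E_i=0,\qquad |p-\widetilde P^b|+|\beta-(\alpha,0)|\le C|v|\le C\,\frac{\log\ell}{\ell}.
\end{equation}

\medskip
\emph{Step 2: the planar equation.} By \eqref{fixed}, Proposition \ref{core}(ii) applies. Together with \eqref{Etilde}, it shows that $U[E_i](y)=\Phi(Z_i+\ve y)/k_i+\lambda_i$ for a constant $\lambda_i$. Hence
\begin{equation}\label{semilinear}
W=\frac{\kappa_i}{\ve^2}\,f\Big(\frac{\Phi}{k_i}+\lambda_i\Big)\quad\text{in }D_i,
\end{equation}
while $W$ vanishes near each $\partial D_i$ and outside these discs. As $f$ and $\Psi$ are locally of class $C^{1,\vartheta}$ for some $\vartheta>0$, Schauder estimates give $\Psi\in C^3(\R^2)$. By iteration, $W$ has the same H\"older regularity as $f$. Moreover, by \eqref{mass} and \eqref{values},
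\begin{equation}\label{circ}
\int_{X(D_i)}W\,\dd x=\kappa_i\int_BJ(Z_i+\ve y)\,w_i(y)\,\dd y=c_*\kappa_i+\cO(\ell^{-1}).
\end{equation}

We claim that $\beta_2=0$. By \eqref{semilinear}, $W\partial_\theta\Phi$ is the $\theta$-derivative of a $C^1$ function with compact support in $D$. Using Proposition \ref{green}(ii), we get
\[
0=\int W\,\partial_\theta\Phi\,\dd x=-\ell\,r_0\,\beta_2\int W\,\dd x .
\]
The last integral is nonzero, by \eqref{circ} and $\sum_i\kappa_i>0$. This proves the claim. Now set
\[
(\Psi_\ve,W_\ve)=\frac\alpha{\beta_1}\,(\Psi,W),\qquad\text{where }\ \frac{\alpha}{\beta_1}=1+\cO\Big(\frac{\log\ell}{\ell}\Big).
\]
Then $\Psi_\ve-\frac\alpha2\ell r^2=\frac\alpha{\beta_1}\Phi$ in $D$. By \eqref{semilinear} and Proposition \ref{green}(i), the pair $(\Psi_\ve,W_\ve)$ solves \eqref{planar}.

\medskip
\emph{Step 3: the three-dimensional flow.} Let $(\mathbf u_\ve,\vec\omega_\ve)$ be the classical solution of \eqref{euler} obtained from $(\Psi_\ve,W_\ve)$ through \eqref{lift}. Its velocity is bounded. Indeed, by Proposition \ref{green}(i), the integrals of $|\mathbf u_\ve|^2$ over unit balls are bounded. Outside a fixed cylinder $\mathbf u_\ve$ is harmonic, so the mean value property applies there. On any cylinder around the $x_3$-axis, $\mathbf u_\ve$ is bounded by continuity and helical symmetry.

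Put $P_i=X(Z_i)$. By \eqref{values},
\[
P_i=(r_0,0)+\ell^{-1}\operatorname{diag}(a_0,1)\,p_i+\cO(\ell^{-2}),
\]
so \eqref{points} follows from \eqref{fixed}. In particular $|P_i-P_j|\ge(C\ell)^{-1}$ for $i\ne j$. The $i$-th core lies in $\{|z-Z_i|<\frac32\ve\}$, and the operator norm of $DX$ is at most $\frac43$ near $z=0$. Hence this core lies in $B_{2\ve}(P_i)$, which gives (a). Since $\omega_{\ve,3}(x',0,0)=W_\ve(x')$, part (b) follows from \eqref{circ}.

For (c), fix $\tau\in\R$ and $\mathbf g\in C_c(\R^3;\R^3)$, and let
\[
I(P)=\int_{\mathcal G[P](\tau)}\mathbf g\cdot\mathbf T\,\dd s=\frac1h\int_\R(\mathbf g\cdot\vec\xi\,)\big(R_{\frac{x_3}h-\alpha\tau}P,x_3\big)\,\dd x_3 .
\]
This is a continuous function of $P\in\R^2$, independent of $\ve$. A rotation in each horizontal plane gives
\[
\int_{\R^3}\vec\omega_\ve(x,\tau/\ell)\cdot\mathbf g(x)\,\dd x=\int_{\R^2}W_\ve(x')\,I(x')\,\dd x' .
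\]
The functions $W_\ve$ are bounded in $L^1$, their supports shrink to $(r_0,0)$, and their integrals tend to $c_*\sum_i\kappa_i$. So the right-hand side tends to $c_*\big(\sum_i\kappa_i\big)I((r_0,0))$. The sum $c_*\sum_i\kappa_iI(P_i)$ has the same limit, and both statements in (c) follow.
\end{proof}

\begin{remark}
The form of $f$ plays no role. We use only that $f$ is locally $C^{1,\vartheta}$, vanishes on $(-\infty,0]$, is positive on $(0,\infty)$, and admits a radial profile satisfying \eqref{Gamma}. For $f(s)=e^{-1/s}$, $s>0$, a radial solution with $\Gamma(0)>0$ reaches zero at a finite radius, because $r\Gamma'$ is negative and nonincreasing. Rescaling $y$ and $\Gamma$, we obtain \eqref{Gamma}, with the same $m$, for $f(s)=A_1e^{-A_2/s}$ and suitable $A_1,A_2>0$. With this choice, the solutions in Theorem \ref{main} are of class $C^\infty$.
\end{remark}

\begin{remark}
If the data are symmetric as in Remark \ref{compare}, the solution can be taken symmetric too. By uniqueness in the Riesz and inverse function theorems, the map of Step 1 commutes with the reflection in the first axis combined with the relabelling $i\mapsto i^*$. It therefore has a fixed point in the compact convex set of symmetric elements of $\mathcal K$.
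\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{linear}]
The operator is a compact perturbation of the identity, so it suffices to prove that it is injective. The function $V=f'(\Gamma)$ is continuous, radial and supported in $\{|y|\le1\}$. Suppose that $\phi=\Pi\cN[V\phi]$ on $B$. The right-hand side extends $\phi$ to a $C^1$ function on $\R^2$ with
\[
\Delta\phi+V\phi=0,\qquad \phi(0)=0,\qquad \nabla\phi(0)=0 .
\]
For $k\ge0$, let $\phi_k(r)$ be the coefficient of $\cos k\theta$ or of $\sin k\theta$ in the Fourier series of $\phi$. Then
\[
(r\phi_k')'-\frac{k^2}r\,\phi_k+rV\phi_k=0\quad\text{for }r>0,\qquad \phi_k=o(r),\quad \phi_k'=o(1)\quad\text{as }r\to0 .
\]
For $k=0$, integrating twice gives $|\phi_0(r)|\le Cr\int_0^r|\phi_0|$, so $\phi_0=0$ by Gronwall's inequality.

Let $k\ge1$. The function $Y=-\Gamma'=r^{-1}\int_0^rf(\Gamma(s))\,s\,\dd s$ is positive and solves the equation with $k=1$. It satisfies $Y\sim\frac12f(\Gamma(0))\,r$ as $r\to0$, and $Y=m/r$ for $r\ge1$. The quotient $\eta=\phi_k/Y$ therefore obeys
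\[
(rY^2\eta')'=\frac{k^2-1}{r}\,Y^2\eta,
\]
and both $\eta$ and $rY^2\eta'=r(Y\phi_k'-Y'\phi_k)$ tend to $0$ as $r\to0$. For $k=1$, this gives $\eta'=0$ and then $\eta=0$.

For $k\ge2$, the affine function subtracted by $\Pi$ does not contribute to $\phi_k$. The expansion of $\cN[V\phi]$ outside the unit disc then shows that $\phi_k$ is a multiple of $r^{-k}$ for $r>1$. Thus $\eta\to0$ as $r\to\infty$ as well. The equation for $\eta$ excludes a positive maximum and a negative minimum, so $\eta=0$. All Fourier coefficients of $\phi$ vanish, and hence $\phi=0$.
\end{proof}

\end{document}
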